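\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,amsfonts}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\Span}{{\rm span}}
\newcommand{\conv}{{\rm conv}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\ess}{\mathrm{ess}}

\begin{document}
\title{Optimal Convergence of the Second Order Spectrum by Deflation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Strauss proved that the second order relative spectrum of a normal operator approximates discrete eigenvalues and their eigenspaces at the optimal rate. We give a short, self-contained proof, based on moving the eigenvalue in question into the essential spectrum and applying Cauchy's theorem. We recover the original constants, except for one which fails at real eigenvalues and which we correct.
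\end{abstract}

\section{Introduction}

Let $A$ be a bounded normal operator on an infinite dimensional complex Hilbert space $\cH$, with spectrum $\sigma(A)$, essential spectrum $\sigma_{\ess}(A)$, resolvent set $\rho(A)$ and spectral measure $E$. The notation $(\cL_n)\in\Lambda$ means that the $\cL_n$ are finite dimensional subspaces whose orthogonal projections $P_n$ tend strongly to $I$. Errors in subspaces are measured by the gaps
\[
\delta(\cL,\cM)=\sup_{u\in\cL,\ \|u\|\le1}\dist[u,\cM],\qquad
\hat\delta(\cL,\cM)=\max\{\delta(\cL,\cM),\delta(\cM,\cL)\}.
\]

The eigenvalues of the finite sections $P_nA|_{\cL_n}$ may accumulate at points of $\rho(A)$, even when $A$ is self-adjoint. One remedy is to truncate the quadratic pencil
\[
A(w):=(A-w)(A^*-w)=A^*A-w(A+A^*)+w^2
\]
instead. The second order spectrum $\Spec_2(A,\cL_n)$ consists of those $w$ for which $P_nA(w)|_{\cL_n}$ is singular. For self-adjoint operators it originates with Davies \cite{da}, and it was developed into a pollution-free method in \cite{shar,lesh}. Convergence to a discrete eigenvalue $z$ was proved by Boulton \cite{bo}. If $\varepsilon_n$ is the gap from the eigenspace to $\cL_n$, the estimates of \cite{bo2,bost} give an error of order $\varepsilon_n^{1/2}$; see also \cite{boho}.

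Strauss \cite{str} introduced the definition above for normal operators. His main result, \cite[Theorem 4.9]{str}, concerns an eigenvalue $z$ outside a region $\cQ$ determined by $\sigma_{\ess}(A)$. With $\varepsilon_n$ the gap from the span of the eigenspaces at $z$ and $\overline z$ to $\cL_n$, it states that
\[
\hat\delta(\cM_n,\cM)=\mathcal{O}(\varepsilon_n)\qquad\text{and}\qquad
\dist[z,\Spec_2(A,\cL_n)]=\mathcal{O}(\varepsilon_n),
\]
where $\cM_n$ and $\cM$ are spectral subspaces of the linearised problems. The proof rests on a description of $\cQ$ by circular arcs, an analysis of trial spaces which contain the eigenvectors, and a homotopy of trial spaces which counts multiplicities. Another route is the general approximation theory for non-self-adjoint operators \cite{chat} or for holomorphic Fredholm pencils \cite{karma,halla}. There the multiplicity count and the rates are themselves substantial theorems.

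Our proof uses none of these results. It needs only the spectral theorem, Riesz projections and elementary complex analysis. The main observation is that each vector of $\cM_n$ is a contour integral of the truncated inverse of $A(w)$, applied to a holomorphic function \emph{with values in the exact eigenspace}. One estimate on that eigenspace then controls both $\delta(\cM,\cM_n)$ and $\delta(\cM_n,\cM)$, and the multiplicity count follows as a by-product.

Several ingredients are borrowed. The linearisation, and the device of moving eigenvalues into the essential spectrum, come from \cite{str}. There the device is used to bound inverses away from the eigenvalues; we use it on a whole disc about $z$. The test vector in Lemma \ref{stable} follows the idea of $T$-coercivity \cite{bcz,halla}. Estimate \eqref{cea} is C\'ea's argument \cite{cea}, and integrating such an estimate is standard \cite{chat,str}. Contour moments of an inverse pencil are familiar from \cite{beyn}.

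Section 2 contains the one geometric fact we need, and Section 3 expresses the spectral subspaces as contour integrals. The main result is Theorem \ref{main} in Section 4. Section 5, which plays no part in its proof, derives the explicit inequalities of \cite{str}. It also shows that the constant stated there for eigenspaces cannot be kept when $z$ is real. All numbering and constants quoted from \cite{str} refer to the arXiv version.

\section{Geometric Preliminaries}

Put $p_\lambda(w)=(w-\lambda)(w-\overline\lambda)$, so that $A(w)=\int p_\lambda(w)\,dE_\lambda$, and define
\begin{gather*}
C(w)=\conv\{p_e(w):e\in\sigma_{\ess}(A)\},\qquad \cQ=\{w\in\mathbb{C}:0\in C(w)\},\\
\Omega=\cQ\cup\sigma(A)\cup\sigma(A^*).
\end{gather*}
The set $C(w)$ is compact and depends continuously on $w$. Hence $\cQ$, which is called $\cQ(\sigma_{\ess}(A))$ in \cite{str}, is closed. It contains $\sigma_{\ess}(A)$ and is symmetric about the real axis. The factorisation below appears, for combinations of two points, in the proof of \cite[Corollary 2.3]{str}.

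\begin{lemma}\label{geom}
For every $w\in\mathbb{C}$ we have $\dist[0,C(w)]\ge\dist[w,\cQ]^2$.
\end{lemma}
\begin{proof}
A point of $C(w)$ has the form $q(w)$, where $q$ is a convex combination of polynomials $p_e$ with $e\in\sigma_{\ess}(A)$. This $q$ is a monic quadratic, and both of its roots lie in $\cQ$ by the definition of $\cQ$.
\end{proof}

\section{Linearisation}

From now on we fix $z\in\sigma(A)\setminus\cQ$. Neither $z$ nor $\overline z$ lies in $\sigma_{\ess}(A)$, so $z$ is isolated in $\Omega$. Choose any
\[
0<r<\dist[z,\Omega\setminus\{z\}],
\]
and let $D$ be the closed disc with centre $z$ and radius $r$, and $\Gamma$ its boundary. If $z\notin\mathbb{R}$, then $\overline z\in\Omega\setminus\{z\}$, so $r<|z-\overline z|$. Write $p=p_z$ and $\Pi=E(\{z,\overline z\})$. The range $\cE$ of $\Pi$ is finite dimensional, and on it $A(w)$ and $A+A^*$ act as the scalars $p(w)$ and $z+\overline z$.

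For a continuous function $h:\Gamma\to\cH$ set
\[
J[h]=\frac1{2\pi i}\int_\Gamma\big(wh(w),\,h(w)\big)\,dw\in\cH\oplus\cH.
\]
Then $J[h]=0$ if $h$ is holomorphic near $D$, and in general
\begin{equation}\label{Jbound}
\|J[h]\|\le rs\max_\Gamma\|h\|,\qquad\text{where}\quad s:=\sqrt{1+(|z|+r)^2}.
\end{equation}

Let $\cL$ be a closed subspace with orthogonal projection $P$. Define
\[
S_\cL=\begin{pmatrix}P(A+A^*)&-PA^*A\\ I&0\end{pmatrix}\quad\text{on }\cL\oplus\cL,
\qquad R_\cL(w)=[PA(w)|_\cL]^{-1}P,
\]
the latter whenever the inverse exists. For $x=(x_1,x_2)\in\cL\oplus\cL$, substitution shows that $(w-S_\cL)(u,v)=x$ is equivalent to
\begin{equation}\label{solve}
u=wv-x_2,\quad PA(w)v=Pf_x(w),\qquad\text{where}\quad f_x(w):=x_1+(w-A-A^*)x_2.
\end{equation}
Thus $w\in\rho(S_\cL)$ exactly when $R_\cL(w)$ exists. The eigenvectors of $S_\cL$ are the pairs $(w\psi,\psi)$ with $0\ne\psi\in\cL$ and $PA(w)\psi=0$.

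\begin{lemma}\label{riesz}
If $\Gamma\subset\rho(S_\cL)$, the Riesz projection of $S_\cL$ for $\Gamma$ is $x\mapsto J[R_\cL f_x]$. Its range consists of the vectors $J[R_\cL f]$, where $f(w)=a+wb$ and $a,b\in\cH$.
\end{lemma}
\begin{proof}
Integrate the solution of \eqref{solve} around $\Gamma$; the constant term $-x_2$ contributes nothing. Each $f_x$ has the form $a+wb$. Conversely, $P(a+wb)=Pf_x(w)$ for $x=(Pa+P(A+A^*)Pb,\,Pb)$.
\end{proof}

When $\cL=\cH$ we call this range $\cM$. When $\cL=\cL_n$ we call it $\cM_n$, and write $S_n$ and $R_n$ for the operators; note that $\sigma(S_n)=\Spec_2(A,\cL_n)$. The spaces $\cM$ and $\cM_n$ are the $\cM(\{z\})$ and $\cM_n(\{z\},r)$ of \cite{str}.

\begin{lemma}\label{exact}
We have $\cM=\{(z\phi,\phi):\phi\in\cE\}$ if $z\notin\mathbb{R}$, and $\cM=\cE\oplus\cE$ if $z\in\mathbb{R}$. Moreover, $J[g/p]\in\cM$ for every $\cE$-valued function $g$ which is holomorphic near $D$.
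\end{lemma}
\begin{proof}
On $\cE^\perp$ the pencil $A(w)$ is invertible for all $w\in D$. Therefore $J[R_\cH f]=J[\Pi f/p]$ in Lemma \ref{riesz}, and $\cM$ consists of the vectors $J[g/p]$ with $g$ affine and $\cE$-valued. For any holomorphic $g$, the residue theorem gives
\[
J[g/p]=\frac{\big(zg(z),\,g(z)\big)}{z-\overline z}\quad(z\notin\mathbb{R}),\qquad
J[g/p]=\big(g(z)+zg'(z),\,g'(z)\big)\quad(z\in\mathbb{R}).
\]
Both assertions follow.
\end{proof}

\section{Stability and Convergence Rates}

\subsection{Stability}
The next lemma does not involve $z$, and holds for every bounded normal operator. It takes the place of \cite[Theorem 4.4]{str}.

\begin{lemma}\label{stable}
Let $(\cL_n)\in\Lambda$ and let $\cN$ be a compact set disjoint from $\Omega$. Let $m>0$ satisfy
\begin{equation}\label{m}
m\le\dist[w,\cQ]^2\quad\text{and}\quad m\le|p_\lambda(w)|\qquad\text{for all }w\in\cN,\ \lambda\in\sigma(A);
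\end{equation}
for instance, $m=\dist[\cN,\Omega]^2$. Then, for all large $n$, the operator $R_n(w)$ exists and $\|R_n(w)\|\le2/m$ for every $w\in\cN$.
\end{lemma}
\begin{proof}
By uniform continuity, if $\lambda$ is close enough to $\sigma_{\ess}(A)$, then $p_\lambda(w)$ lies within $m/4$ of $C(w)$ for all $w\in\cN$. The remaining points of $\sigma(A)$ are finitely many eigenvalues $\lambda_1,\dots,\lambda_k$, whose eigenspaces span a finite dimensional space $\cF$.

Fix $w\in\cN$ and a unit vector $u\in\cL_n$. Write $u=u_0+u_1+\dots+u_k$, where $u_0\perp\cF$ and $u_j=E(\{\lambda_j\})u$ for $j\ge1$. Then
\[
|\langle A(w)u_j,u_j\rangle|\ge\tfrac34m\|u_j\|^2\qquad(0\le j\le k).
\]
For $j\ge1$ this follows from \eqref{m}. For $j=0$, the quotient $\langle A(w)u_0,u_0\rangle/\|u_0\|^2$ is an average of points within $m/4$ of the convex set $C(w)$, and $\dist[0,C(w)]\ge m$ by Lemma \ref{geom}.

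Choose $|\theta_j|=1$ so that the unit vector $v=\sum_j\theta_ju_j$ satisfies
\[
\langle A(w)u,v\rangle=\sum_j|\langle A(w)u_j,u_j\rangle|\ge\tfrac34m.
\]
Since $v-\theta_0u$ lies in $\cF$ and has norm at most $2$, we have $\|v-P_nv\|\le2\delta(\cF,\cL_n)$. Hence
\[
\|P_nA(w)u\|\ge|\langle A(w)u,P_nv\rangle|\ge\tfrac34m-2\|A(w)\|\,\delta(\cF,\cL_n).
\]
As $\delta(\cF,\cL_n)\to0$, the right side is at least $m/2$ for large $n$, uniformly on $\cN$.
\end{proof}

\subsection{Convergence Rates}
Take any $m>0$ satisfying \eqref{m} for $\cN=\Gamma$, and set
\[
c=\frac2m,\qquad M_1=\max_{w\in\Gamma}\|A(w)\|,\qquad\kappa=1+cM_1,\qquad
K=\begin{cases}3\kappa&\text{if }z\notin\mathbb{R},\\ s^2\kappa/r&\text{if }z\in\mathbb{R}.\end{cases}
\]

\begin{theorem}\label{main}
Let $(\cL_n)\in\Lambda$, let $z\in\sigma(A)\setminus\cQ$ and $r$ be as above, and put $\varepsilon_n=\delta(\cE,\cL_n)$. For all large $n$ we have $\Gamma\subset\rho(S_n)$, $\dim\cM_n=\dim\cM$, and
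\begin{gather}
\hat\delta(\cM_n,\cM)\le K\varepsilon_n,\label{gap}\\
|w-z|\,|w-\overline z|\le2M_1K\varepsilon_n^2\qquad\text{for every }w\in\sigma(S_n)\cap D.\label{eig}
\end{gather}
In particular, $\dist[z,\sigma(S_n)]$ is $\mathcal{O}(\varepsilon_n)$, and it is $\mathcal{O}(\varepsilon_n^2)$ if $z\notin\mathbb{R}$.
\end{theorem}
\begin{proof}
Note that $\varepsilon_n=\|(I-P_n)\Pi\|=\|\Pi(I-P_n)\|\to0$. For large $n$, Lemma \ref{stable} gives $\Gamma\subset\rho(S_n)$ and $\|R_n\|\le c$ on $\Gamma$. The operator $I-R_n(w)A(w)$ vanishes on $\cL_n$, so for $\phi\in\cE$ and $w\in\Gamma$,
\[
\|\phi-p(w)R_n(w)\phi\|=\|(I-R_n(w)A(w))(I-P_n)\phi\|\le\kappa\varepsilon_n\|\phi\|.
\]
By \eqref{Jbound}, every continuous $g:\Gamma\to\cE$ therefore satisfies
\begin{equation}\label{cea}
\big\|J[g/p]-J[R_ng]\big\|\le rs\kappa\varepsilon_n\max_\Gamma\|g/p\|.
\end{equation}
We apply this estimate once in each direction.

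\smallskip
\emph{From $\cM$ to $\cM_n$.} Let $x\in\cM$ be a unit vector. The function $g(w)=f_x(w)=x_1+(w-z-\overline z)x_2$ is affine and $\cE$-valued. By Lemma \ref{riesz}, $x=J[g/p]$ and $J[R_ng]\in\cM_n$.

If $z\in\mathbb{R}$, then $\|g/p\|\le s/r^2$ on $\Gamma$. If $z\notin\mathbb{R}$, then $x=(z\phi,\phi)$ and $g(w)=(w-\overline z)\phi$, so $\|g/p\|=\|\phi\|/r$ on $\Gamma$. Here $s\|\phi\|\le3$, because $\|\phi\|=(1+|z|^2)^{-1/2}$ and $r<2|z|$. In both cases \eqref{cea} gives
\begin{equation}\label{oneway}
\delta(\cM,\cM_n)\le K\varepsilon_n.
\end{equation}

\emph{From $\cM_n$ to $\cM$.} Pick $e\in\sigma_{\ess}(A)$ and put $\hat A=A(I-\Pi)+e\Pi$. This normal operator has the same essential spectrum as $A$, and its spectrum is $\sigma(A)\setminus\{z,\overline z\}$. So Lemma \ref{stable} applies to $\hat A$ on the whole disc $D$. For large $n$, the corresponding inverses $\hat R_n(w)$ are thus holomorphic near $D$, and bounded on $D$ uniformly in $n$.

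Let $x\in\cM_n$ be a unit vector, and define
\[
h=\hat R_nf_x,\qquad g(w)=\big(\hat A(w)-A(w)\big)h(w)=\big(p_e(w)-p(w)\big)\Pi h(w).
\]
Both functions are holomorphic near $D$. The function $g$ is $\cE$-valued, and is bounded on $D$ independently of $n$ and $x$. Since $P_nA(w)h=P_n(f_x-g)$, we have $h=R_nf_x-R_ng$ on $\Gamma$. But $J[h]=0$, so
\[
x=J[R_nf_x]=J[R_ng].
\]
By \eqref{cea}, this vector lies within $\mathcal{O}(\varepsilon_n)$ of $J[g/p]$, which belongs to $\cM$ by Lemma \ref{exact}. Hence $\delta(\cM_n,\cM)=\mathcal{O}(\varepsilon_n)$.

For large $n$ both one-sided gaps are less than $1$. The orthogonal projections $\cM\to\cM_n$ and $\cM_n\to\cM$ are then injective, so the dimensions agree. These two maps are adjoint to each other, so they have the same least singular value $\tau$, and both gaps equal $\sqrt{1-\tau^2}$. Now \eqref{gap} follows from \eqref{oneway}.

\smallskip
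\emph{The eigenvalues.} Since $\cM_n\ne\{0\}$, the set $\sigma(S_n)\cap D$ is not empty. Let $w$ belong to it, with eigenvector $(w\psi,\psi)\in\cM_n$ and $\|\psi\|=1$. As $\cM\subset\cE\oplus\cE$, \eqref{gap} gives $\|(I-\Pi)\psi\|\le K\varepsilon_n$. The vector $y=A(w)\psi$ is orthogonal to $\cL_n$, and $\|A(w)\|\le M_1$ by the maximum principle. Therefore
\[
\|\Pi y\|=\|\Pi(I-P_n)y\|\le\varepsilon_n\|y\|\le\varepsilon_n\big(\|\Pi y\|+M_1K\varepsilon_n\big).
\]
Since $\Pi y=p(w)\Pi\psi$, we obtain
\[
(1-\varepsilon_n)(1-K\varepsilon_n)\,|p(w)|\le M_1K\varepsilon_n^2,
\]
which gives \eqref{eig} for large $n$. The last assertion follows, because $|w-\overline z|$ equals $|w-z|$ if $z\in\mathbb{R}$, and is at least $|z-\overline z|-r>0$ otherwise.
\end{proof}

For real $z$ both rates are sharp, by \cite[Example 4.8]{str}. The quadratic rate for non-real $z$ is the one expected from the general theory \cite{karma,halla}.

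\section{The Constants}

The explicit form of \cite[Theorem 4.9]{str} is that, for large $n$,
\begin{align}
\hat\delta(\cM_n,\cM)&\le\frac{M_3\varepsilon_n}{1-M_3\varepsilon_n},\label{S1}\\
\dist[z,\sigma(S_n)]&\le(1+|z|)(1+|z|+r)^{1/2}\frac{M_3\varepsilon_n}{1-M_3\varepsilon_n}.\label{S2}
\end{align}
Here, with $M_2=\max_\Gamma\|A(w)^{-1}A^*A\|$,
\[
M_3=\frac{(|z|^2+|z|+r|z|)\kappa}{r}+\frac{(1+|z|-r)(cM_1M_2r^2+\kappa|z|^2)}{(|z|-r)r}+\frac r{|z|-r},
\]
and $c$ has the particular value $2/(d\alpha)$, defined as follows. Fix $0<\eta<\dist[\Gamma,\cQ]$ so small that $z$ is among the points $z_j\in\sigma(A)$ at distance greater than $\eta$ from $\sigma_{\ess}(A)$. Then
\[
d=(\dist[\Gamma,\cQ]-\eta)^2,\qquad
\alpha=\min_{w\in\Gamma}\min\left\{1,\frac{\min_j|p_{z_j}(w)|}{\max_{e\in\sigma_{\ess}(A)}|p_e(w)|}\right\}.
\]

The formula for $M_3$ presupposes $r<|z|$; for example, it is negative when $z=0$ and $r\le1$. For non-real $z$ this condition follows from the assumption $\Gamma\cap\mathbb{R}=\varnothing$ made in \cite{str}.

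\begin{corollary}
Let $r<|z|$. Then \eqref{S2} holds for all large $n$. If $z\notin\mathbb{R}$, so does \eqref{S1}.
\end{corollary}
\begin{proof}
We first check that $m=d\alpha$ satisfies \eqref{m} on $\Gamma$. Clearly $m\le d\le\dist[w,\cQ]^2$. If $\lambda$ is within $\eta$ of $\sigma_{\ess}(A)$, then $\lambda$ and $\overline\lambda$ are within $\eta$ of $\cQ$, so $|p_\lambda(w)|\ge d$. In particular $|p_e(w)|\ge d$ for $e\in\sigma_{\ess}(A)$, whence $|p_{z_j}(w)|\ge\alpha d$. Thus Theorem \ref{main} holds with $c=2/(d\alpha)$. Moreover,
\[
M_3\ge\frac{\kappa|z|}r+\frac{\kappa|z|^2}{r(|z|-r)}\ge5\kappa.
\]

If $z\notin\mathbb{R}$, then $K\le M_3$ gives \eqref{S1}, and the rate $\mathcal{O}(\varepsilon_n^2)$ gives \eqref{S2}.

If $z\in\mathbb{R}$, then $m\le|p(w)|=r^2$ on $\Gamma$, so $2M_1\le r^2\kappa$. Also $s\le2(1+|z|)$. By \eqref{eig},
\[
\dist[z,\sigma(S_n)]\le\sqrt r\,s\kappa\varepsilon_n\le(1+|z|)\sqrt r\,M_3\varepsilon_n.\qedhere
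\]
\end{proof}

The computation of $M_3$ in \cite{str} is written out only for non-real $z$. For real $z$, inequality \eqref{S1} can fail even when $r<|z|$, and should be replaced by \eqref{gap}.

\begin{example}
Let $\phi,a_1,b_1,a_2,b_2,\dots$ be an orthonormal basis, and define $B\phi=0$, $Ba_j=b_j$ and $Bb_j=a_j$. For $t>0$ take
\[
A=t(I+B),\qquad z=t,\qquad r=t/2,\qquad\eta=t/4.
\]
Then $\cQ$ is the circle $|w-t|=t$. The numbers $cM_1$ and $M_2$ do not depend on $t$, so
\[
M_3=(2+3t)\kappa+(1+t/2)(cM_1M_2+4\kappa)+1
\]
stays bounded as $t\to0$.

Given $0<\varepsilon_n\to0$, put $u_n=\sqrt{1-\varepsilon_n^2}\,\phi+\varepsilon_na_n$ and
\[
\cL_n=\Span\{a_1,b_1,\dots,a_{n-1},b_{n-1},u_n,b_n\}.
\]
Then $(\cL_n)\in\Lambda$ and $\delta(\cE,\cL_n)=\varepsilon_n$. For $w=t(1+iy)$, the operator $P_nA(w)$ acts on the invariant subspace $\Span\{u_n,b_n\}$ by the matrix
\[
t^2\begin{pmatrix}\varepsilon_n^2-y^2&-2iy\varepsilon_n\\-2iy\varepsilon_n&1-y^2\end{pmatrix}.
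\]
For large $n$ its determinant changes sign on $(\varepsilon_n,2\varepsilon_n)$, and so vanishes at some $y_n$ in that interval. The eigenvalues $t(1\pm iy_n)$ lie in $D$, with null vectors $u_n\pm iy_n\beta_nb_n$, where $\beta_n=2\varepsilon_n/(1-y_n^2)$. Subtracting the two eigenvectors of $S_n$ and dividing by $2iy_n$, we find
\[
\big(t(u_n+\beta_nb_n),\ \beta_nb_n\big)\in\cM_n.
\]
The norm of this vector tends to $t$, and its distance from $\cM=\cE\oplus\cE$ is at least $\beta_n$. Hence $\liminf\hat\delta(\cM_n,\cM)/\varepsilon_n\ge2/t$, which contradicts \eqref{S1} when $t$ is small. The constant $K$ in \eqref{gap} has the correct order $1/t$.
\end{example}

\end{document}
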